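# Entanglement entropy production in black hole evaporation: higher partial waves and a superpolynomial purification time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the purification of Hawking radiation in spherically symmetric spacetimes, without the $s$-wave and geometric optics approximations. In the first part of the paper we measure the unpurified entanglement of each partial wave by a mutual information at null infinity, and prove a lower bound on it. The bound holds for any interior geometry, provided the Hawking partners start inside a remnant of radius $R$ that radiates at most an energy $E$ and has bounded surface fluctuations. In the second part we apply it to a black hole of initial mass $M$ with the standard Hawking spectrum. If $ER\le M^{2-\delta}$ in Planck units, we find that $(i)$ an entropy of order $M^2$ remains unpurified at every time polynomial in $M$, $(ii)$ partial waves with $\ell\sim\log M$ remain unpurified for a superpolynomial time, and $(iii)$ a Planck-scale remnant lives at least $\exp[(\sqrt{27}/4\pi-o(1))\log^2M]$. The known lower bound, derived for the $s$-wave, is $M^4$.

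## 1 Introduction

If black hole evaporation is unitary, the entanglement carried by the Hawking quanta must eventually be undone by later radiation [2]. Bianchi, De Lorenzo and Smerlak [1] made this process computable. They regularized entanglement entropy by the mutual information of separated regions and obtained the Page curve $\Delta S_{\rm rad}=-\frac1{12}\log\dot w(u)$ from the ray-tracing map $w(u)$. Their formula keeps only the $s$-wave and neglects backscattering. They left open whether the purification seen in their nonsingular models is compatible with energy conservation.

For the $s$-wave the answer is known. Carlitz and Willey [3] and Preskill [4] argued that a Planck-mass remnant needs a time $M^4$ to release its information. Bianchi, Brandsema, Czuprynski and Paraizo [5] derived this bound for conformal vacua from the relation between flux and entropy [6]. They also found an exponentially long-lived solution under an extra metastability assumption. Karmoudi and Daoud [7] obtained sharp constants for the two-dimensional problem, and a lifetime $M^5$ has been argued for white-hole remnants [8]. Purification by vacuum fluctuations and its energy cost are discussed in [9–11].

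In this paper we show that the $s$-wave is not what limits the purification. The mechanism is as follows, in heuristic form. The hole emits about $N_\ell\sim M^2e^{-\gamma\ell}$ quanta in the partial wave $\ell$, with $\gamma=8\pi/\sqrt{27}$. On a spherical background their partners must come out in the same partial wave. With only an energy $E$ available, they must do so at frequency $\omega\sim E/N_\ell$. The centrifugal barrier then suppresses their emission by $(\omega R)^{2\ell}$. The resulting time $(N_\ell/ER)^{2\ell}$ is largest at $\ell\sim\log M$, where it exceeds every power of $M$.

The suppression of soft emission from a small remnant was noted by Aharonov, Casher and Nussinov [12], and its multipole form is Chu's limit for antennas [13]. Our contribution is to turn it into an entropy inequality, uniform in $\ell$ and valid on a time-dependent background, and to derive the superpolynomial lifetime from it.

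In Sec. 2 we define the entropy and state the assumptions and the main inequality. Sec. 3 contains an estimate for classical waves crossing the barrier. In Sec. 4 we use it to prove the inequality. In Sec. 5 we apply the result to the Hawking spectrum and to a radiating remnant. We use Planck units, and $a\lesssim b$ means $a\le Cb$ with $C$ a numerical constant.

## 2 Entanglement entropy of partial waves

In this section we introduce an entropy that records how much of the Hawking radiation is still unpurified at retarded time $u$. We then state the bound that it obeys.

### 2.1 General definitions

Consider a smooth, globally hyperbolic, asymptotically flat, spherically symmetric spacetime. No field equation is imposed on the metric. As in [1], a massless minimally coupled test field $\phi$ is prepared in the vacuum $|0\rangle$ at $\mathcal I^-$. We write $\|O\|_0^2=\langle O^\dagger O\rangle$.

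Expand $\phi=r^{-1}\sum\psi_{\ell m}Y_{\ell m}$ in real harmonics. The partial waves evolve independently, and each is in a pure Gaussian state. We fix one with $\ell\ge1$ and drop its labels.

Outside the hole the metric is $-C^2du\,dv+r^2d\Omega^2$, with $u$ the Bondi time. In the coordinates $u$ and $x=(v-u)/2$, the exact wave equation is
$$
\partial_x^2\psi-2\partial_u\partial_x\psi=\Big[\frac{\ell(\ell+1)}{x^2}+W\Big]\psi,\qquad
W=C^2\Big(\frac{\ell(\ell+1)}{r^2}+\frac{\Box_2r}{r}\Big)-\frac{\ell(\ell+1)}{x^2}. \tag{2.1}
$$
Here $\Box_2$ is the wave operator of the time-radius plane.

A subscript $\infty$ denotes the limit at $\mathcal I^+$, and a dot denotes $\partial_u$. The radiation is described by $J=\dot\psi_\infty$ and $J(f)=\int fJ\,du$, with
$$
[J(f),J(h)]=\frac i2\int f\dot h\,du,\qquad
\langle J(u)J(u')\rangle=\int_0^\infty\frac{\omega\,d\omega}{4\pi}e^{-i\omega(u-u')}+G(u,u'). \tag{2.2}
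$$
The state is Hadamard, so $G$ is smooth and symmetric. The energy flux is $F(u)=G(u,u)$.

### 2.2 Unpurified entropy

Let $\mathcal H$ be the algebra generated by $J$ on an interval of $\mathcal I^+$ within the Hawking phase. Let $\mathcal R(u)$ consist of the observables that commute with $J(u')$ for all $u'<u$. These describe whatever has not yet been radiated. For $u$ later than the interval, define
$$
S_\ell(u)=\tfrac12\,I\big(\mathcal H,\mathcal R(u)\big), \tag{2.3}
$$
where $I$ is the mutual information. This is the causal-splitting entropy of [1] with a macroscopic splitting region; see also [14]. It needs no cut-off, is non-negative, and does not increase with $u$. Purification means that it falls to zero.

The entropy (2.3) also bounds the Page curve of [1] in this partial wave. Take any interval of $\mathcal I^+$ that contains the Hawking interval and ends at $u$, and regularize its entropy with a splitting $\delta u$. By monotonicity of mutual information, the result is at least $S_\ell(u+\delta u)$. The vacuum term to be subtracted is only logarithmic in the length of the interval over $\delta u$.

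### 2.3 Hawking modes and their partners

Choose $n$ modes in $\mathcal H$. By Williamson's theorem we may take them uncorrelated, with quadratures obeying
$$
[X_j,P_j]=2i,\qquad \langle X_j^2\rangle=\langle P_j^2\rangle=\nu_j=1+2\bar n_j .
$$
Since the global state is pure and Gaussian, each mode has a partner $(Y_j,\Pi_j)$ [9, 15]. Each pair is in a two-mode squeezed state, uncorrelated with everything else:
$$
\langle Y_j^2\rangle=\langle\Pi_j^2\rangle=\nu_j,\qquad
\langle X_jY_j\rangle=-\langle P_j\Pi_j\rangle=\sqrt{\nu_j^2-1}. \tag{2.4}
$$
The other symmetrized covariances vanish.

At retarded times later than the Hawking interval, the field commutes with $\mathcal H$ by causality. There it has the expansion
$$
\psi=\sum_j\big(\Pi_j\,\beta_j+Y_j\,\beta_j'\big)+\psi^\perp , \tag{2.5}
$$
where $\psi^\perp$ is uncorrelated with the pairs. The *partner wave* $\beta_j=\frac i2[\psi,Y_j]$ is a real classical solution, defined on the whole spacetime. In the region where (2.5) holds,
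$$
\langle P_j\psi\rangle=-\sqrt{\nu_j}\,\rho_j\,\beta_j,\qquad \rho_j^2\equiv\nu_j-\nu_j^{-1}. \tag{2.6}
$$
Note that $\rho_j^2\ge3\bar n_j$ when $\bar n_j\le\frac12$.

We assume throughout that the $\beta_j$ and their first derivatives extend continuously to $\mathcal I^+$ and grow at most polynomially in $u$, uniformly in the exterior. Inside $J(\cdot)$, $\beta_j$ stands for its value on $\mathcal I^+$.

### 2.4 The remnant and the main inequality

Let the Hawking phase end at $u=0$, leaving a remnant inside $x=R$. The interval defining $\mathcal H$ lies in $u<-R$. Fix a smooth step $\theta(u)$ rising from $0$ to $1$ on $[0,R]$, with $0\le\dot\theta\le2/R$. Fix also a smooth kernel $k(u)\ge0$ of unit integral, supported in $[0,R]$. We make four assumptions, with $E,R\ge1$.

**(A1) Gravity is weak outside the remnant:**
$$\int_R^\infty x\,\sup_{u\ge0}|W|\,dx\le\frac12 .$$

**(A2) The partners start inside.** The occupation numbers obey $0<\bar n\le\bar n_j\le\frac12$, and we set $N=n\bar n$. The part of the partners contained in the early radiation is small on average,
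$$
\frac1n\sum_j\big\|4J\big((1-\theta)\beta_j\big)\big\|_0^2\le\frac1{64}.
$$
So is the part outside the remnant: for $0\le u\le R$ and $x\ge R$,
$$
|\beta_j|\le N^{-1/2},\qquad|\partial_x\beta_j|\le N^{-1/2}R/x^2 .
$$

**(A3) The partial wave carries away at most an energy $E$.** That is, $\int g^2F\,du\le E$ for every window $g(u)=\theta(u+R)\,\theta(u'+R-u)$ with $u'>0$.

**(A4) The field at the surface is bounded.** The time-smeared field $k*(\theta\psi)$ at $x=R$ has variance at most $B$ at all times.

Nothing is assumed about the geometry inside $x=R$ beyond Sec. 2.1. It may have a huge volume, inner horizons or a white-hole region. We discuss the assumptions in Sec. 5.

**Theorem.** *There is a numerical constant $c_0>0$ with the following property. Assume (A1)–(A4) and $\Lambda\equiv N/(ER)\ge1/c_0$, and set*
$$
T_\ell=\frac{ER^2}{\bar n\,B}\;\ell^{2\ell}\,(c_0\Lambda)^{2\ell+2}. \tag{2.7}
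$$
*Then, for every $T$ with $N/E\le T\le\min\{T_\ell,\,Re^{c_0\Lambda}\}$,*
$$
S_\ell(T)\ge N/50. \tag{2.8}
$$

Since $S_\ell$ does not increase, (2.8) then holds at all earlier times as well. The next two sections prove the theorem.

## 3 Waves across the centrifugal barrier

In this section we bound a classical radiation field by its energy and by its amplitude at the surface of the remnant. The difficulty is that $W$ depends on time, so it can convert high frequencies into low ones outside the remnant. We control this with a radial weight that separates the two frequency ranges.

### 3.1 Outgoing multipoles

For $W=0$, the outgoing solution of (2.1) is $e^{-i\omega u}p(\omega x)$, where
$$
p(z)=\sum_{a=0}^{\ell}\frac{(\ell+a)!}{a!\,(\ell-a)!}\Big(\frac{i}{2z}\Big)^a .
$$
For real $z$ one has [16]
$$
|p(z)|^2=\sum_{a=0}^\ell s_az^{-2a},\qquad s_a>0,\quad s_0=1,\quad s_\ell=\big((2\ell-1)!!\big)^2. \tag{3.1}
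$$
In particular $p$ has no real zeros. It has none with ${\rm Im}\,z>0$ either. Such a zero would give the positive Dirichlet operator $-\partial_x^2+\ell(\ell+1)/x^2$ on $x\ge1$ an eigenvalue $z^2\notin[0,\infty)$.

Fix $T>0$ and $\omega_0\ge1/T$. On the line ${\rm Im}\,\omega=1/T$, put
$$
H_\omega(x)=|p(\omega x)|,\qquad H_*=H_{\omega_0+i/T}.
$$
Call $\omega$ *low* if $|{\rm Re}\,\omega|\le\omega_0$, and *high* otherwise. We need three properties:

- (a) $H_\omega(x)$ decreases to $1$ as $x\to\infty$.
- (b) $H_\omega/H_*$ is non-increasing in $x$ for low $\omega$, and non-decreasing for high $\omega$.
- (c) $H_*(R)\ge(\ell/4\omega_0R)^\ell$.

To prove them, consider first a real frequency $q$. The slope $-x\partial_x\log|p(qx)|$ is the mean of $a$ with weights $s_a(qx)^{-2a}$. It is therefore positive, even in $q$, and decreasing in $|q|$.

Since $p$ has no zeros in the upper half-plane, $\log H_\omega(x)$ is the Poisson average of $\log|p(qx)|$ over real $q$. The same is then true of the slope. A convolution of two even functions that decrease away from the origin again has this property. Hence the slope of $H_\omega$ is positive and decreases with $|{\rm Re}\,\omega|$, which gives (a) and (b).

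For (c), take the Poisson average of the logarithm of $|p(qR)|\ge(2\ell-1)!!/|qR|^\ell$. Then use $(2\ell-1)!!\ge(\ell/e)^\ell$, $|\omega_0+i/T|\le\sqrt2\,\omega_0$ and $e\sqrt2<4$.

### 3.2 The barrier estimate

For functions vanishing at $u\le0$, let $\hat f(\omega)=\int e^{i\omega u}f\,du$ and
$$
\|f\|_T^2=\int e^{-2u/T}|f|^2du=\int_{{\rm Im}\,\omega=1/T}\frac{d\omega}{2\pi}\,|\hat f|^2 .
$$
Let $\|f\|_{T,\rm low}$ be the same norm restricted to low frequencies.

**Lemma.** *Assume (A1). Let $\varphi(u,x)\in\mathbb R^n$ vanish for $u\le0$ and have the regularity stated in Sec. 2.3. Suppose it solves (2.1) on $x\ge R$ with a source $\sigma$ added to the right-hand side. Then*
$$
\|\varphi_\infty\|_T\le\frac{2}{\omega_0}\|\dot\varphi_\infty\|_T
+2\Big(\frac{4\omega_0R}{\ell}\Big)^{\ell}\|\varphi(\cdot,R)\|_{T,\rm low}
+2\int_R^\infty\min(x,T)\,\|\sigma(\cdot,x)\|_T\,dx. \tag{3.2}
$$

*Proof.* Put $\Sigma=W\varphi+\sigma$, $d(y)=\min(y,T)$ and $\hat\varphi=p(\omega x)\,\xi(x)$. The equation becomes
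$$
(e^{2i\omega x}p^2\xi')'=e^{2i\omega x}p\,\hat\Sigma .
$$
The bracket vanishes at infinity, because ${\rm Im}\,\omega>0$. Therefore
$$
|\xi'(s)|\le\int_s^\infty e^{-2(y-s)/T}\,\frac{H_\omega(y)}{H_\omega(s)^2}\,|\hat\Sigma(y)|\,dy. \tag{3.3}
$$
The integral of the exponential over $R\le s\le y$ is at most $d(y)$.

For high $\omega$ we integrate (3.3) inward from infinity. By (a),
$$
|\xi(x)|\le|\hat\varphi_\infty|+\int_x^\infty d(y)\,\frac{|\hat\Sigma(y)|}{H_\omega(y)}\,dy .
$$
Multiply by $H_\omega(x)/H_*(x)$. By (b), this ratio is at most its value at any $y\ge x$, and at most $1$. Thus
$$
\frac{|\hat\varphi(x)|}{H_*(x)}\le|\hat\varphi_\infty|+\int_R^\infty d(y)\frac{|\hat\Sigma(y)|}{H_*(y)}\,dy. \tag{3.4}
$$

For low $\omega$ we integrate outward from $R$ and multiply by the same ratio. The coefficient of $|\hat\Sigma(y)|$ is bounded as follows:

- For $y\le x$ it is at most $d(y)H_\omega(x)/[H_\omega(y)H_*(x)]$, which by (b) is at most $d(y)/H_*(y)$.
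- For $y>x$ it is at most $d(y)H_\omega(y)/[H_\omega(x)H_*(x)]$, which by (a) is at most $d(y)/H_*(y)$.

Using (b) once more on the boundary term gives
$$
\frac{|\hat\varphi(x)|}{H_*(x)}\le\frac{|\hat\varphi(R)|}{H_*(R)}+\int_R^\infty d(y)\frac{|\hat\Sigma(y)|}{H_*(y)}\,dy. \tag{3.5}
$$

Let $\mathcal X=\sup_x\|\varphi(\cdot,x)\|_T/H_*(x)$, which is finite. Take the $L^2$ norm in $\omega$ of (3.4) and (3.5). At high frequencies, $|\hat\varphi_\infty|\le|\omega\hat\varphi_\infty|/\omega_0$. Minkowski's inequality gives
$$
\mathcal X\le\frac{\|\dot\varphi_\infty\|_T}{\omega_0}+\frac{\|\varphi(\cdot,R)\|_{T,\rm low}}{H_*(R)}
+\mathcal X\int_R^\infty y\sup_u|W|\,dy+\int_R^\infty d(y)\,\|\sigma(\cdot,y)\|_T\,dy .
$$
By (A1), the third term is at most $\mathcal X/2$. Finally $\|\varphi_\infty\|_T\le\mathcal X$, and (c) gives (3.2). ∎

## 4 From the barrier to the entropy

In this section we apply the lemma to the partner waves. We show that, for at least half of the partners, the part radiated before time $T$ is a small operator. What is left behind then stays correlated with the Hawking modes. Implied constants do not depend on $c_0$, which we choose at the end of Sec. 4.2.

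### 4.1 Consequences of the energy bound

For a window $g$ as in (A3), put $\tilde J(\omega)=\int e^{i\omega u}gJ\,du$. Inserting (2.2) gives the identity behind Fewster's energy inequality [17]:
$$
\int_0^\infty\frac{d\omega}{\pi}\,\|\tilde J(\omega)\|_0^2=\int g^2F\,du+\frac1{8\pi}\int\dot g^2du\le2E. \tag{4.1}
$$
Here we used $\int\dot g^2\le4/R\le4E$. We draw two consequences.

First, the vectors $\nu_j^{-1/2}P_j|0\rangle$ are orthonormal. By (2.6), their overlaps with $\tilde J(\omega)|0\rangle$ are the Fourier transforms of $-\rho_jg\dot\beta_{j,\infty}$. Apply Bessel's inequality, integrate over $\omega>0$, and let the window grow. Since the $\beta_j$ are real,
$$
\sum_j\int_0^\infty\dot\beta_{j,\infty}^2\,du\le\frac{2E}{3\bar n}. \tag{4.2}
$$

Second, let $f$ be real, smooth and supported where $g=1$. Then $J(f)=A(f)+A(f)^\dagger$, with
$$
A(f)=\int_0^\infty\frac{d\omega}{2\pi}\,\hat f(-\omega)\,\tilde J(\omega)=J(gf_-).
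$$
Here $f_-$ is the part of $f$ built from $e^{i\omega u}$ with $\omega>0$.

The commutator $[A,A^\dagger]$ is real, so by (2.2) it equals ${\rm Re}\,\frac i2\int g^2f_-\dot{\bar f}_-\,du$. This is at most $\frac14\|f\|\,\|\dot f\|$, where unlabelled norms are those of $L^2(du)$. Since $\langle(A+A^\dagger)^2\rangle\le2\langle A^\dagger A+AA^\dagger\rangle$, we obtain
$$
\|J(f)\|_0^2\le4\|A(f)\|_0^2+\tfrac14\big(\omega_0\|f\|^2+\omega_0^{-1}\|\dot f\|^2\big). \tag{4.3}
$$
By (4.1), the map $f\mapsto A(f)|0\rangle$ on $L^2$ has Hilbert–Schmidt norm at most $\sqrt E$.

### 4.2 The radiated part of the partners

Take $c_0\le\frac14$, and set
$$
\omega_0=\frac1{4c_0\Lambda R},\qquad Q=\sqrt{E/\bar n},\qquad\text{so that}\qquad Q^2/\omega_0=4c_0n .
$$
The hypotheses of the theorem give $\omega_0R\le\frac14$, $\omega_0T\ge1$ and $T\ge R$.

Apply the lemma to $\varphi=\theta\beta$, where $\beta=(\beta_1,\dots,\beta_n)$. The source is $\sigma=-2\dot\theta\,\partial_x\beta$. We bound the three terms of (3.2) in turn.

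*Energy term.* By (4.2) and (A2),
$$
\|\dot\varphi_\infty\|\le Q+\sqrt{2/(\bar nR)}\lesssim Q .
$$

*Surface term.* By (2.5) and (A4), $|k*\varphi(u,R)|^2\le B$ for all $u$. At low frequencies, $|\hat k|\ge1-|\omega|R\ge\frac12$. Hence $\|\varphi(\cdot,R)\|_{T,\rm low}\lesssim\sqrt{BT}$. Because $T\le T_\ell$, this term is
$$
\lesssim(c_0\ell\Lambda)^{-\ell}\sqrt{BT}\le c_0\Lambda RQ .
$$

*Source term.* By (A2), $\|\sigma(\cdot,x)\|_T\lesssim\sqrt{R/\bar n}\,/x^2$. Because $T\le Re^{c_0\Lambda}$, this term is
$$
\lesssim\sqrt{R/\bar n}\,\big(1+\log(T/R)\big)\lesssim c_0\Lambda RQ .
$$

Since $c_0\Lambda R=1/(4\omega_0)$, we conclude that $\|\varphi_\infty\|_T\lesssim Q/\omega_0$.

Let $0\le\eta\le1$ be smooth, equal to $1$ for $u\le T$ and to $0$ for $u\ge2T$, with $|\dot\eta|\le2/T$. Then $f_j=\eta\theta\beta_{j,\infty}$ satisfies
$$
\sum_j\|f_j\|^2\lesssim Q^2/\omega_0^2,\qquad\sum_j\|\dot f_j\|^2\lesssim Q^2. \tag{4.4}
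$$

For $c\in\mathbb R^n$, write $Y(c)=\sum c_jY_j$, and likewise $\beta(c)$ and $f(c)$. The radiated part of $Y(c)$ is
$$
D(c)=-4J\big(\eta\beta(c)\big)=-4J\big((1-\theta)\beta(c)\big)-4J\big(f(c)\big). \tag{4.5}
$$
Indeed, by (2.2) and the definition of $\beta_j$, the operators $D(c)$ and $Y(c)$ have the same commutator with $J(u)$ for $u<T$. Therefore
$$
Z(c)\equiv Y(c)-D(c)\quad\text{is an observable of }\mathcal R(T). \tag{4.6}
$$

We now count the directions $c$ in which $D(c)$ can be large. Choose $g=1$ on $[0,2T]$ and apply (4.3) to $f(c)$.

- The last term of (4.3) is a positive quadratic form in $c$. By (4.4), its trace is $\lesssim Q^2/\omega_0\lesssim c_0n$.
- The map $c\mapsto A(f(c))|0\rangle$ is a product of two Hilbert–Schmidt maps. Its trace norm is $\lesssim\sqrt E\,Q/\omega_0\lesssim c_0n$.

So the form has $\lesssim c_0n$ eigenvalues above $10^{-4}$, and the map has $\lesssim c_0n$ singular values above $10^{-2}$. Fix $c_0$ so small that these number at most $n/4$ in total. On the subspace orthogonal to these directions, $\|4J(f(c))\|_0\le|c|/4$.

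By (A2), the first term of (4.5) obeys the same bound on another subspace of codimension at most $n/4$. Intersecting the two, we obtain a subspace $V\subset\mathbb R^n$ with
$$
\dim V\ge n/2,\qquad\|D(c)\|_0\le|c|/2\quad\text{for }c\in V. \tag{4.7}
$$

### 4.3 The correlations left behind

Put $\hat X_j=\nu_j^{-1/2}X_j$. Both $Y(c)$ and $Z(c)$ commute with $\mathcal H$, and hence so does $D(c)$. It therefore has an expansion
$$
D(c)=\sum_j(e_jY_j+e_j'\Pi_j)+D^\perp,\qquad|e|\le\|D(c)\|_0 .
$$
By (2.4), $\langle\hat X_jZ(c)\rangle=\rho_j(c_j-e_j)$. For $c\in V$, (4.7) and $\nu_j\le2$ give
$$
\sum_j\langle\hat X_jZ(c)\rangle^2\ge\tfrac34\,\bar n\,|c|^2,\qquad\|Z(c)\|_0^2\le4|c|^2. \tag{4.8}
$$
In particular, $c\mapsto Z(c)$ is injective on $V$.

Use the symmetrized covariance as an inner product. Let $Z_j$ be the projection of $\hat X_j$ onto the space $Z(V)$. Summing (4.8) over an orthonormal basis of that space gives
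$$
\sum_j\|Z_j\|_0^2\ge\frac n2\cdot\frac{3\bar n}{16}=\frac{3N}{32}.
$$

The observables $\hat X_j$ and $Z_j$ commute. They are jointly Gaussian, with correlation coefficient $\|Z_j\|_0$. Their mutual information is thus
$$
I(\hat X_j,Z_j)=-\tfrac12\log\big(1-\|Z_j\|_0^2\big)\ge\tfrac12\|Z_j\|_0^2 .
$$
The $\hat X_j$ are independent, so monotonicity and the chain rule for mutual information [18] yield
$$
I\big(\mathcal H,\mathcal R(T)\big)\ge\sum_jI\big(\hat X_j,\mathcal R(T)\big)\ge\sum_jI(\hat X_j,Z_j)\ge\frac{3N}{64}.
$$
Hence $S_\ell(T)\ge3N/128\ge N/50$, which proves the theorem. ∎

The argument used no notion of particle for the late radiation. It therefore covers purification by vacuum fluctuations [9] as well as by real quanta.

## 5 The Page curve of a black hole with a small remnant

In this section we insert the Hawking spectrum into the theorem and optimize over $\ell$. We then check (A1) for a remnant that radiates its mass in an arbitrary way, and obtain its minimum lifetime.

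### 5.1 Hawking quanta with large angular momentum

A hole of mass $\mathcal M$ emits, in each partial wave, one mode per cell $\Delta u\,\Delta\omega=2\pi$. Its occupation number is $\Gamma_\ell(\omega)/(e^{8\pi\mathcal M\omega}-1)$, where $\Gamma_\ell$ is the greybody factor [19, 20]. We need a lower bound on $\Gamma_\ell$ just above the top of the potential
$$
V_\ell=\Big(1-\frac{2\mathcal M}{r}\Big)\Big(\frac{\ell(\ell+1)}{r^2}+\frac{2\mathcal M}{r^3}\Big).
$$
This potential has a single maximum, with $V_{\max}\le(\ell+1)^2/(27\mathcal M^2)$.

We use an argument of the type given by Visser [21]. For $\omega^2>V_{\max}$, put $q=\sqrt{\omega^2-V_\ell}$. For the scattering solution $\chi(r_*)$ with unit incident amplitude, define $\mathcal E=q|\chi|^2+|\chi'|^2/q$. The radial equation gives $|\mathcal E'|\le|q'/q|\,\mathcal E$. So $\mathcal E$ changes by at most a factor $\omega^2/q_{\min}^2$ across the potential.

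On the incident side $\mathcal E\ge2\omega$, and on the transmitted side $\mathcal E=2\omega\Gamma_\ell$. Hence $\Gamma_\ell\ge1-V_{\max}/\omega^2$. In particular,
$$
\Gamma_\ell\ge\frac1{\ell+2}\qquad\text{for}\qquad\ell+2\le\sqrt{27}\,\mathcal M\omega\le\ell+3. \tag{5.1}
$$

The mass falls from $M$ to $M/2$ in a time of order $M^3$. During that time the band (5.1) supplies modes with
$$
n=\lceil c_1M^2\rceil,\qquad\bar n=\frac{c_1}{\ell}\,e^{-\gamma\ell},\qquad\gamma=\frac{8\pi}{\sqrt{27}}, \tag{5.2}
$$
where $c_1>0$ is small and independent of $\ell$ and $M$.

We take it as the input from the semiclassical phase that such modes exist for $1\le\ell\le\log M$ and satisfy (A2). This is the usual picture, in which the partners of long-emitted quanta are inside the hole [11, 19]. We do not rederive it.

Condition (A2) involves only the exterior two-point function at $u\le R$. Its pointwise part is weak. By (2.6), it asks that the correlation of the outside field with a mode emitted a time $M^3$ earlier be $O(1/M)$, with radial derivative $O(R/Mx^2)$.

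### 5.2 The slow descent of the Page curve

Suppose that (A1), (A3) and (A4) hold for these partial waves, with
$$
ER\le M^{2-\delta},\qquad B\le M^b, \tag{5.3}
$$
for fixed $\delta>0$ and $b$. The condition on $B$ is mild, since a sub-Planckian field has $B\lesssim R^2$.

First keep $\ell$ fixed as $M\to\infty$. Then $N$ is of order $M^2$, and $T_\ell$ grows at least like $M^{\delta(2\ell+2)-b}$. Given any exponent $a$, choose $\ell$ with $\delta(2\ell+2)-b>\max(a,2)$. The theorem gives
$$
S_\ell(M^a)\ge c_aM^2 \tag{5.4}
$$
for large $M$, with $c_a>0$ independent of $M$. So at every polynomial time, a finite fraction of the Hawking entropy is unpurified.

Next let $\ell$ grow with $M$. Put
$$
L=\log\frac{M^2}{ER},\qquad\ell=\Big\lfloor\frac{L}{2\gamma}\Big\rfloor .
$$
Then (5.2) gives $\ell\Lambda\ge c_1^2e^{L/2}$ and $\ell N\ge c_1^2M$. From (2.7),
$$
\log T_\ell\ge(2\ell+2)\log(c_0\ell\Lambda)-2\log\ell-\log B\ge\frac{L^2}{2\gamma}-O(\log M).
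$$
The other limit in the theorem, $Re^{c_0\Lambda}$, is much larger than $e^{L^2/2\gamma}$, since $\Lambda$ is at least a positive power of $M$. We conclude that
$$
S_\ell(u)\gtrsim\frac{M}{\log M}\qquad\text{as long as}\qquad
\log u\le\frac{\sqrt{27}}{16\pi}\,\log^2\frac{M^2}{ER}-O(\log M). \tag{5.5}
$$

### 5.3 Lifetime of a radiating remnant

Let the exterior at $u\ge0$ be the outgoing Vaidya metric
$$
ds^2=-\Big(1-\frac{2\mathcal M(u)}r\Big)du^2-2\,du\,dr+r^2d\Omega^2 .
$$
The mass function is arbitrary, subject to $|\mathcal M|\le E$ and $\mathcal M=0$ for $u\ge T_*$.

Label ingoing rays by $v=2r$ on $u=0$. Then $C^2=2\partial_vr$ and $\Box_2r=2\mathcal M/r^2$. Along each ingoing ray,
$$
\partial_u(r-x)=\mathcal M/r,\qquad\partial_u\log C^2=-\mathcal M/r^2 .
$$
Both $r-x$ and $\log C^2$ vanish at $u=0$. While $r\ge4E$, the radius decreases along the ray at a rate of at least $\frac14$. Integrating,
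$$
|\log C^2|\le4E/r,\qquad|r-x|\le4E\log\big(1+T_*/4r\big).
$$
If $R$ is a large multiple of $E\log(2+T_*/R)$, these bounds keep $r\ge x/2\ge4E$ throughout $x\ge R$, by continuity. They then give
$$
|W|\lesssim\ell^2E\log(2+T_*/R)/x^3 .
$$
Thus (A1) holds whenever
$$
R\ge C_1\,\ell^2E\log(2+T_*/R), \tag{5.6}
$$
with $C_1$ a numerical constant.

Define the lifetime $\tau$ as the first time at which the mass has gone and $S_\ell\le1$ in every partial wave. Consider a remnant whose mass and size are $M^{o(1)}$, for instance a Planck-scale one.

If $\tau>\exp(\log^3M)$, the bound below holds trivially. Otherwise (5.6) holds for all $\ell\le\log M$ on a sphere of radius $R=M^{o(1)}$ enclosing the remnant. Assume (A2)–(A4) on that sphere, with $E=M^{o(1)}$ and $B\le M^b$. Then $L=(2-o(1))\log M$, and (5.5) gives
$$
\boxed{\;\tau\ \ge\ \exp\Big[\Big(\frac{\sqrt{27}}{4\pi}-o(1)\Big)\log^2M\Big].\;} \tag{5.7}
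$$

Assumption (A3) expresses energy conservation in a single partial wave. It leaves a wide margin: (5.7) is unchanged if that partial wave may carry $M^{o(1)}$ times the mass of the remnant, compensated by negative energy in the others.

## 6 Conclusions

We have bounded the Page curve of a spherically symmetric evaporating black hole from below, for each partial wave $\ell\ge1$ and with backscattering included. The main inequality, Eqs. (2.7) and (2.8), limits how fast a small object can release entanglement stored with a given angular momentum. Combined with the Hawking spectrum, it raises the minimum lifetime of a Planck-scale remnant from $M^4$ [3–5] to the superpolynomial value (5.7).

The two bounds have different inputs. That of [5] uses only data at $\mathcal I^+$, but is restricted to conformal vacua of the $s$-wave. Ours drops this restriction. In exchange it uses the size of the remnant, the initial location of the partners, and a polynomial bound on the surface field.

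The result also addresses the question left open in [1]. Suppose a core of radius $R\le M^{1-\delta}$ satisfies (A1), (A2) and (A4), with polynomial $B$, and purifies the radiation in polynomial time. Then (5.4) shows that (A3) must fail even for $E=M$. Some partial wave must radiate more than the entire initial mass. The return of the $s$-wave entropy to zero therefore does not mark the end of the purification.

The bound does not constrain scenarios with $ER\sim M^2$, such as a bounce at macroscopic size [22]. We have not shown that any spacetime attains the exponent in (5.7). The argument also relies on the framework of [1], a free field on a spherical geometry. Interactions or non-spherical dynamics inside the remnant could move the partners into low partial waves. If the semiclassical picture holds down to the Planck scale and the other assumptions are kept, a polynomial lifetime requires such effects.

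## References

1. E. Bianchi, T. De Lorenzo and M. Smerlak, *Entanglement entropy production in gravitational collapse: covariant regularization and solvable models*, JHEP 06 (2015) 180, arXiv:1409.0144.
2. D. N. Page, Phys. Rev. Lett. 71 (1993) 3743.
3. R. D. Carlitz and R. S. Willey, Phys. Rev. D 36 (1987) 2336.
4. J. Preskill, *Do black holes destroy information?*, hep-th/9209058.
5. E. Bianchi, M. Brandsema, K. Czuprynski and D. E. Paraizo, *Minimum lifetime of a black hole*, arXiv:2605.03922.
6. E. Bianchi and M. Smerlak, Phys. Rev. D 90 (2014) 041904; E. Bianchi and D. E. Paraizo, arXiv:2603.13120.
7. S. Karmoudi and M. Daoud, *Sharp null-energy lower bounds for Page-like entropy excursions in two-dimensional conformal field theory*, arXiv:2610.03576.
8. P. Martin-Dussaud, *The lifetime of white hole remnants is $M^5$*, arXiv:2504.05492.
9. M. Hotta, R. Schützhold and W. G. Unruh, Phys. Rev. D 91 (2015) 124060.
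10. R. M. Wald, Phys. Rev. D 100 (2019) 065019.
11. I. Agullo, P. Calizaya Cabrera and B. Elizaga Navascués, arXiv:2407.03031 and arXiv:2512.18354.
12. Y. Aharonov, A. Casher and S. Nussinov, Phys. Lett. B 191 (1987) 51.
13. L. J. Chu, J. Appl. Phys. 19 (1948) 1163.
14. H. Casini, *Entropy localization and extensivity in the semiclassical black hole evaporation*, arXiv:0712.0403.
15. A. Botero and B. Reznik, Phys. Rev. A 67 (2003) 052311.
16. NIST Digital Library of Mathematical Functions, §10.49.
17. C. J. Fewster, Class. Quant. Grav. 17 (2000) 1897.
18. M. Ohya and D. Petz, *Quantum Entropy and Its Use*, Springer (2004).
19. S. W. Hawking, Commun. Math. Phys. 43 (1975) 199.
20. D. N. Page, Phys. Rev. D 13 (1976) 198.
21. M. Visser, Phys. Rev. A 59 (1999) 427.
22. H. M. Haggard and C. Rovelli, Phys. Rev. D 92 (2015) 104020.
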